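# Size estimates for arbitrary inclusions in plates with arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morassi, Rosset and Vessella estimated the area of an inclusion in a thin plate from one boundary measurement. They assumed a *dichotomy condition* on the $C^{1,1}$ plate tensor and a *fatness condition* on the inclusion. We show that their theorem holds without the dichotomy condition. When the fatness condition is also removed, we prove a logarithmic upper bound for every measurable inclusion. Two examples show that the logarithm cannot be replaced by a power, even for smooth tensors, and that $C^{1,1}$ cannot be replaced by $C^{1,s}$ for any $s<1$. The main tool is a quantitative unique continuation theorem for the general anisotropic plate equation.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain. Write $z=(x,y)$ and $\Omega_t=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>t\}$. A *tensor* is a field of self-adjoint linear maps on the real symmetric $2\times2$ matrices. The reference tensor $\mathbb P$, which includes the thickness factor, satisfies

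$$\mathbb PA\cdot A\ge\gamma|A|^2,\qquad \|\mathbb P\|_{W^{2,\infty}(\Omega)}\le M, \tag{1.1}$$

with $\gamma>0$. An inclusion is a measurable set $D\subset\Omega$ carrying a measurable tensor $\widetilde{\mathbb P}$. For given $\eta_0,\eta_1>0$, one of the following holds almost everywhere:

$$(1+\eta_0)\mathbb P\le\widetilde{\mathbb P}\le\eta_1\mathbb P\qquad\text{or}\qquad \eta_1\mathbb P\le\widetilde{\mathbb P}\le(1-\eta_0)\mathbb P. \tag{1.2}$$

Put $\mathbb P_D=1_{\Omega\setminus D}\mathbb P+1_D\widetilde{\mathbb P}$. A *load* is a field $\mathbf g\in L^2(\partial\Omega;\mathbb R^2)$ with zero mean. The displacement $w_D\in H^2(\Omega)$, unique up to affine functions, and the work $W$ are defined by

$$\int_\Omega\mathbb P_D\nabla^2w_D\cdot\nabla^2v=\int_{\partial\Omega}\mathbf g\cdot\nabla v\quad(v\in H^2(\Omega)),\qquad W=\int_{\partial\Omega}\mathbf g\cdot\nabla w_D .$$

Let $w_0,W_0$ correspond to $D=\emptyset$. We assume $W_0>0$, fix $F\ge1$ with

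$$\|\mathbf g\|_{L^2(\partial\Omega)}\le F\,W_0^{1/2}, \tag{1.3}$$

and set
$$\varepsilon=|W-W_0|/W_0 .$$

In the notation of [9], $\mathbf g=\widehat M_\tau\tau-\widehat M_nn$. The support and frequency assumptions made there imply (1.3) with an a priori constant, by the inequality $\|\widehat M\|_{H^{-1/2}}\le C\|\nabla^2w_0\|_{L^2}$ of [9, Lemma 5.2].

### Previous results

With $\xi=(1,\zeta)$, the quartic $\zeta\mapsto\mathbb P(\xi\otimes\xi)\cdot(\xi\otimes\xi)$ is positive on $\mathbb R$. Let $\lambda_1,\lambda_2$ be its roots in the upper half-plane, and put

$$m=\tfrac12(\lambda_1+\lambda_2),\qquad d=\tfrac14(\lambda_1-\lambda_2)^2 .$$

The *dichotomy condition* says that $d$ vanishes either everywhere or nowhere. In the second case the known constants depend on a positive lower bound for $|d|$. The condition excludes, for instance, a plate that is isotropic in one region and generically anisotropic in another. The *fatness condition* is $|D_{h_1}|\ge|D|/2$ for a given $h_1>0$.

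The best results that I know are the following.

* Morassi, Rosset and Vessella [9, Theorem 3.2] proved $C_1\varepsilon\le|D|\le C_2\varepsilon$ under both conditions, for $\partial\Omega\in C^{2,1}$ and $D$ at a given distance from $\partial\Omega$. This extends their isotropic result [6]. It rests on their three spheres inequality [8], which requires the dichotomy condition. See also the survey [10].
* Without fatness, power bounds $|D|\le C\varepsilon^{1/p}$ were obtained for isotropic plates in [7], and for a class of anisotropic plates by Di Cristo, Lin, Morassi, Rosset, Vessella and Wang [3]. The doubling inequality in [3] requires the principal part to be a product of two second order operators that agree at the centre of the disc. In particular, $d$ must vanish there.
* Qualitative unique continuation is known for plane anisotropic elasticity under generic assumptions (Nakamura and Wang [11]), and for certain planar operators with non-smooth double characteristics (Watanabe [15]; see also [16]). Alinhac [2] showed that strong unique continuation can fail for operators with distinct non-conjugate complex roots, after a lower order perturbation.

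### New results

Constants depend on $\Omega$ only through its Lipschitz constants and a bound for its area.

**Theorem 1.** *Assume (1.1)–(1.3), and let $D\subset\Omega$ be measurable with $|D|>0$.*

**(a)** *There are $C,\alpha>0$, depending only on $\Omega,\gamma,M,\eta_0,\eta_1$, such that $\varepsilon\ge\exp\big(-(CF/|D|)^{1/\alpha}\big)$. Thus $\varepsilon>0$, and*
$$|D|\le CF\,|\log\varepsilon|^{-\alpha}\qquad\text{if }\varepsilon<1 .$$

**(b)** *If $|D_{h_1}|\ge|D|/2$, then $|D|\le C_2\varepsilon$, where $C_2$ depends also on $h_1$ and $F$.*

**(c)** *If $\operatorname{dist}(D,\partial\Omega)\ge d_0>0$, then $|D|\ge C_1\varepsilon$, where $C_1>0$ depends also on $d_0$.*

Parts (b) and (c) give the main theorem of [9] without the dichotomy condition and on Lipschitz domains. Part (c) is the standard easy bound. Part (a) makes no assumption on the type of anisotropy, or on the shape or position of $D$. The upper bounds follow from the next theorem.

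**Theorem 2.** *Assume (1.1). There is $N=N(\Omega,\gamma,M)$ with the following property. Let $w\in H^2(\Omega)$ be a real weak solution of $\operatorname{div}\operatorname{div}(\mathbb P\nabla^2w)=0$ with $\|\nabla^2w\|_{L^2(\Omega)}\le1$. If $0<t\le\frac12$ and $E\subset\Omega$ is measurable with $|E|\ge t$, then*
$$\sup_{\Omega_t}|\nabla^2w|\le t^{-N}\,\|\nabla^2w\|_{L^2(E)}^{\,t^N}.$$

In particular, every strongly convex $C^{1,1}$ plate has the unique continuation property, even from sets of positive measure. By the local Airy function correspondence (see [5]), the same holds for static plane elasticity with any strongly convex $C^{1,1}$ tensor.

The last two theorems show that Theorem 1 is optimal in two respects.

**Theorem 3.** *For each $\beta>0$ there are a disc $\Omega$ centred at $0$, a strongly convex tensor $\mathbb P\in C^\infty(\mathbb R^2)$ with $\inf|d|>0$, and a smooth load with $W_0>0$, such that for $D=B_r(0)$ and any $\widetilde{\mathbb P}$ satisfying (1.2),*
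$$0<\varepsilon\le C\exp(-cr^{-\beta}).$$
*Hence $|D|\ge c'|\log\varepsilon|^{-2/\beta}$ for small $r$. If $\beta$ is allowed to be small, $\mathbb P$ can be taken arbitrarily close to a constant isotropic tensor in any $C^j$ norm.*

So the power bounds of [3, 7], which are stronger than Theorem 1(a) where they apply, do not extend to the branch $d\neq0$ of the dichotomy. Also, $\alpha$ cannot be an absolute constant. We do not determine its best value.

**Theorem 4.** *There are a disc $\Omega$ centred at $0$, a strongly convex tensor $\mathbb P\in\bigcap_{s<1}C^{1,s}(\overline\Omega)$, and a smooth load with $W_0>0$, such that $\nabla^2w_0=0$ on $\Omega\cap\{y>0\}$. Consequently $W=W_0$ for every inclusion contained in this half-disc.*

### Method

Diagonalising the equation produces errors of size $|\nabla\sqrt d|$, which may be unbounded. For $d\in C^{1,1}$, however, this function is in $L^p$ for $p<2$, with uniform bounds for each partial derivative along the corresponding lines. This allows us to construct a Lipschitz Carleman weight whose subharmonicity dominates the errors. The same construction adapts the weight to a measurable set.

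Several ingredients are classical. Lemma 3.1 is a case of the regularity of roots proved by Ghisi and Gobbino [4]. Lemma 3.3 uses the Beurling transform as in Bojarski's treatment of the Beltrami equation. Lemma 4.1 adapts the Carleman–Hörmander identity for $\bar\partial$. Section 5 uses a growth argument of Krylov–Safonov type. The examples use gluing in the style of Alinhac [2] and Pliś [12].

## 2. Reduction to a first order system

Let $w$ be a real weak solution, and assume (1.1). Standard interior regularity ($H^4$ regularity as in [6], followed by the $L^p$ theory of [1]) gives $w\in W^{4,4}_{\rm loc}$. Subtracting an affine function and rescaling, we have, for concentric discs with $B_{2\rho}\subset\Omega$ and $\rho\le1$,

$$\sum_{j=0}^2\rho^{j+1/2}\|\nabla^{2+j}w\|_{L^4(B_\rho)}\le C\|\nabla^2w\|_{L^2(B_{2\rho})}. \tag{2.1}$$

The values of $\mathbb P$ lie in a compact set of strongly convex tensors. Hence $\lambda_1,\lambda_2$ lie in a compact convex set $\Lambda\subset\{\operatorname{Im}\zeta>0\}$ depending only on $\gamma,M$.

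Let $\mathfrak p$ be the quartic above, normalised to be monic. Integrating over a contour around $\Lambda$ in the upper half-plane gives
$$\lambda_1^j+\lambda_2^j=\frac1{2\pi i}\oint\zeta^j\,\frac{\mathfrak p'(\zeta)}{\mathfrak p(\zeta)}\,d\zeta .$$
So $m$ and $d$ are smooth functions of the entries of $\mathbb P$, and
$$\|m\|_{W^{2,\infty}}+\|d\|_{W^{2,\infty}}\le C(\gamma,M).$$

Write $L_\lambda=\partial_y-\lambda\partial_x$. For $U=(a,b,V)$ with values in $\mathbb C\times\mathbb C\times\mathbb C^4$, define
$$\mathcal R(U)=|L_ma-b_x|+|L_mb-d\,a_x|+|\nabla V| .$$

**Lemma 2.1.** *There is $U=(a,b,V)$, a linear combination of the entries of $\nabla^2w$ and $\nabla^3w$ with coefficients bounded in $W^{1,\infty}$, such that*
$$C^{-1}|U|\le|\nabla^2w|+|\nabla^3w|\le C|U|,\qquad \mathcal R(U)\le C_0|U| .$$
*All bounds depend only on $\gamma,M$.*

*Proof.* We have $\mathfrak p=\mathfrak q\bar{\mathfrak q}$, where $\mathfrak q=(\zeta-m)^2-d$ and the bar conjugates coefficients. For a polynomial $f=\sum f_j\zeta^j$ of degree at most $n$, put $[f]_n=\sum f_j\,\partial_x^{n-j}\partial_y^jw$. The equation gives
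$$|[\mathfrak p]_4|\le C(|\nabla^2w|+|\nabla^3w|).$$
If $f$ has degree at most $3$ and Lipschitz coefficients, then $\partial_x[f]_3=[f]_4$ and $\partial_y[f]_3=[\zeta f]_4$ up to errors $O(|\nabla^3w|)$. Set
$$a=[\bar{\mathfrak q}]_3,\qquad b=[(\zeta-m)\bar{\mathfrak q}]_3,\qquad V=\nabla^2w .$$
Up to such errors, $L_ma-b_x=0$ and $L_mb-da_x=[\mathfrak p]_4$.

The polynomials $\mathfrak q$ and $\bar{\mathfrak q}$ are coprime. Hence $\bar{\mathfrak q}$, $(\zeta-m)\bar{\mathfrak q}$ and their conjugates form a basis of the polynomials of degree at most $3$, uniformly by compactness. Since $w$ is real, $|a|+|b|$ is comparable to $|\nabla^3w|$. ∎

## 3. The square root and the weight

In Sections 3 and 4, $B=B_6(0)$ and constants depend only on $\Lambda$, unless indicated otherwise.

For $\lambda\in\Lambda$, let $A_\lambda$ be the real symmetric matrix with
$$A_\lambda\xi\cdot\xi=|\xi_2-\lambda\xi_1|^2/\operatorname{Im}\lambda\qquad(\xi\in\mathbb R^2).$$
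It is positive definite with determinant $1$. Put
$$k=\max_{\lambda\in\Lambda}\sqrt{1-4/(\operatorname{tr}A_\lambda)^2}<1,\qquad \mathcal M\phi=\Delta\phi-k\,|\phi_{xx}-\phi_{yy}-2i\phi_{xy}| .$$
Then $\mathcal M(\phi+\psi)\ge\mathcal M\phi+\mathcal M\psi$. Splitting matrices into their trace and trace-free parts gives, for real $\phi$,

$$A_\lambda\cdot\nabla^2\phi\ge\tfrac12(\operatorname{tr}A_\lambda)\,\mathcal M\phi,\qquad 1\le\tfrac12\operatorname{tr}A_\lambda\le C. \tag{3.1}$$

The Beurling transform $S$ is the singular integral that sends $\Delta\psi$ to $\psi_{xx}-\psi_{yy}-2i\psi_{xy}$. It is an isometry of $L^2(\mathbb R^2)$. By Stein's theorem on power weights [13], it is bounded for the norm $\||z|^{-1/2}f\|_{L^{3/2}}$. Interpolation with change of measure [14] therefore gives, for $0<\vartheta<1$,
$$\||z|^{-\nu}Sf\|_{L^p}\le C^\vartheta\||z|^{-\nu}f\|_{L^p},\qquad \frac1p=\frac12+\frac\vartheta6,\quad\nu=\frac\vartheta2 .$$
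Fix $\vartheta$ so small that $kC^\vartheta<1$. With $p'$ the conjugate exponent,

$$1<p<2,\qquad \nu p<1,\qquad (1-\nu)p'<2. \tag{3.2}$$

Let $X$ be the Banach space of real functions on $B$, extended by zero, with norm
$$\|f\|_X=\sup_{z_0\in\mathbb R^2}\big\||z-z_0|^{-\nu}f\big\|_{L^p(B)} .$$
Note that $\|1_Z\|_X\to0$ uniformly as $|Z|\to0$.

**Lemma 3.1.** *Let $f$ be a real $C^{1,1}$ function on an interval $I$ of length at most $12$, with $|f'|,|f''|\le1$. Then*
$$\int_{\{f\ne0\}}|f'|^p|f|^{-p/2}\le C_p .$$

*Proof.* Consider a component of $\{f\neq0\}$. Changing sign, assume $f>0$ there. Put $G=f'/\sqrt f$ and $\Psi=f'(1+G^2)^{p/2-1}$. Then
$$\Psi'=(1+G^2)^{p/2-2}\Big[(1+(p-1)G^2)f''+\tfrac{2-p}2G^4\Big]\ge-1+\tfrac{2-p}8\big(|G|^p-1\big).$$
Also $|\Psi|\le\min\{1,\,|f'|^{p-1}f^{1-p/2}\}$, so $\Psi$ tends to $0$ at any endpoint where $f$ vanishes. Integrate and sum over the components. Only the two endpoints of $I$ can contribute boundary terms, and each contributes at most $1$. ∎

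Now let $0<\delta\le1\le\tau$, and suppose that $d\in W^{2,\infty}(B;\mathbb C)$ satisfies $|\nabla d|,|\nabla^2d|\le\delta^2$. Write $n=|\nabla d|$ and define

$$H=\max\Big\{\delta,\ \min\big\{n|d|^{-1/2},\ \tau^{1/3}n^{2/3}\big\}\Big\}, \tag{3.3}$$

where $n|d|^{-1/2}=+\infty$ if $d=0$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\sigma=\chi(\tau|d|/H)\sqrt d .$$
Near a zero of $d$, $\sigma$ vanishes identically. Near any other point we choose a branch of the root. Thus $\sigma$ is defined locally, up to sign.

**Lemma 3.2.** *The function $H$ and the local branches of $\sigma$ are Lipschitz. With $C$ independent of $\tau$ and $\delta$,*

$$\delta\le H\le\delta\tau,\qquad |\nabla H|\le2\tau^{1/2}H^{3/2},\qquad\|H\|_X\le C\delta, \tag{3.4}$$

$$|d-\sigma^2|\le2H/\tau,\qquad|\nabla\sigma|\le CH. \tag{3.5}$$

*Proof.* The first bound is clear. The function $H$ is constant near zeros of $n$ and locally Lipschitz elsewhere. Where $H>\delta$ we have $H\le\tau^{1/3}n^{2/3}$, that is, $H^2/n\le(\tau H)^{1/2}$. Moreover $|\nabla n|\le\delta^2\le H^2$, and $n/|d|=H^2/n$ wherever $H=n|d|^{-1/2}$. Logarithmic differentiation of the active expression in (3.3) gives, almost everywhere on $\{H>\delta\}$,
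$$|\nabla H|/H\le2H^2/n\le2(\tau H)^{1/2}.$$

The gradient of a Lipschitz function vanishes almost everywhere on each level set. Hence, almost everywhere,
$$H\le\delta+\sum_{f\in\{\operatorname{Re}d,\operatorname{Im}d\}}(|f_x|+|f_y|)\,|f|^{-1/2}1_{\{f\ne0\}} .$$
For the terms containing $f_x$, apply Lemma 3.1 to $f/\delta^2$ on horizontal segments. Then integrate in $y$, using $|z-z_0|^{-\nu p}\le|y-y_0|^{-\nu p}$ and $\nu p<1$. For the terms containing $f_y$, use vertical segments. This proves $\|H\|_X\le C\delta$.

The first bound in (3.5) is immediate. For the second it suffices to consider points with $\tau|d|\ge H$. At such points
$$n\le H|d|^{1/2}.$$
Indeed, by (3.3), either this holds directly or $H\ge\tau^{1/3}n^{2/3}$, and in the latter case $n^2\le H^3/\tau\le H^2|d|$. Thus $|\nabla\sqrt d|\le H/2$. The term in which $\chi$ is differentiated is supported where $1\le\tau|d|/H\le2$. It is bounded by
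$$C|d|^{1/2}\big(n/|d|+|\nabla H|/H\big)\le CH. \qquad∎$$

**Lemma 3.3.** *For each $f\in X$ there is a real $\psi\in W^{2,p}(B)$ with $\mathcal M\psi=f$ almost everywhere and $\|\psi\|_{W^{1,\infty}(B)}\le C\|f\|_X$.*

*Proof.* Since $S$ commutes with translations, the map $h\mapsto f+k1_B|Sh|$ is a contraction of $X$. Let $h$ be its fixed point. Then $\|h\|_X\le C\|f\|_X$. The potential $\psi=\frac1{2\pi}\log|\cdot|*h$ belongs to $W^{2,p}(B)$ and satisfies $\mathcal M\psi=h-k|Sh|=f$. For $z_0\in B$, Hölder's inequality and (3.2) give
$$|\psi(z_0)|+|\nabla\psi(z_0)|\le C\int_B\frac{|h(z)|}{|z-z_0|}\,dz\le C\|h\|_X\big\||z-z_0|^{\nu-1}\big\|_{L^{p'}(B)}\le C\|h\|_X. \qquad∎$$

## 4. A Carleman estimate

Throughout this section $K,\tau\ge1$ and $0<\delta\le1/K$. We assume that on $B$

$$m\pm\sqrt d\in\Lambda,\qquad|\nabla m|,\ |\nabla d|,\ |\nabla^2d|\le\delta^2. \tag{4.1}$$

Let $H,\sigma$ be as above, so that $H\le\tau/K$. Let $E\subset B$ be measurable, and let the real function $\phi\in W^{2,1}(B)$ satisfy

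$$|\nabla\phi|\le1,\qquad\mathcal M\phi\ge KH-1_E. \tag{4.2}$$

Put $\lambda_\pm=m\pm\sigma$ and $L_\pm=L_{\lambda_\pm}$. By convexity $\lambda_\pm\in\Lambda$, and by (3.5) $|\nabla\lambda_\pm|\le CH$.

A *pair* means $v_\pm=f\pm\sigma g$, where $f,g$ are Lipschitz and compactly supported in $B$. The case $g=0$ is allowed. Changing the branch of $\sigma$ exchanges the labels in both $v_\pm$ and $\lambda_\pm$. Consequently, *expressions summed over the two signs are globally defined*, even when $\sqrt d$ has no global branch. We write
$$\|f\|^2=\int_B|f|^2e^{2\tau\phi},$$
with a sum over both signs whenever $f$ carries a sign label.

**Lemma 4.1.** *If $K\ge K_0(\Lambda)$, every pair satisfies*

$$K\tau\|H^{1/2}v_\pm\|^2\le C\|L_\pm v_\pm\|^2+C\tau\|1_Ev_\pm\|^2, \tag{4.3}$$

$$\|H^s\nabla v_\pm\|^2\le C\|H^sL_\pm v_\pm\|^2+C\tau^2\|H^sv_\pm\|^2\qquad(0\le s\le1). \tag{4.4}$$

*Proof.* Work locally with one sign, and omit the label. Put $\Phi=\tau\phi$, $u=e^\Phi v$, and
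$$J(u)=\operatorname{Im}(\bar u_xu_y)=\tfrac12\partial_x\operatorname{Im}(\bar uu_y)-\tfrac12\partial_y\operatorname{Im}(\bar uu_x),$$
where the last equality holds in distributions. Expanding the squares gives

$$\frac{|L_\lambda u|^2}{\operatorname{Im}\lambda}=A_\lambda\nabla u\cdot\nabla\bar u-2J(u) \tag{4.5}$$

and
$$\frac{|L_\lambda u-uL_\lambda\Phi|^2-|L_{\bar\lambda}u+uL_{\bar\lambda}\Phi|^2}{\operatorname{Im}\lambda}=-4J(u)-2A_\lambda\nabla\Phi\cdot\nabla|u|^2 .$$
Since $L_\lambda u-uL_\lambda\Phi=e^\Phi L_\lambda v$, it follows that
$$\frac{|e^\Phi L_\lambda v|^2}{\operatorname{Im}\lambda}\ge2|u|^2\operatorname{div}(A_\lambda\nabla\Phi)-4J(u)-2\operatorname{div}(|u|^2A_\lambda\nabla\Phi).$$
After summing over the signs, each of the last two terms is the divergence of a globally defined, compactly supported field. They therefore integrate to zero. By (3.1) and (4.2),
$$\operatorname{div}(A_\lambda\nabla\phi)\ge A_\lambda\cdot\nabla^2\phi-C|\nabla\lambda|\ge(K-C)H-C1_E .$$
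This proves (4.3).

Summing and integrating (4.5) gives $\sum_\pm\int|\nabla u_\pm|^2\le C\sum_\pm\int|L_\pm u_\pm|^2$. Since $|\nabla\Phi|\le\tau$, this proves (4.4) for $s=0$. For general $s$, apply that case to the pair $H^sv_\pm$ and use $|\nabla H^s|\le2\tau H^s$, which follows from (3.4). ∎

**Proposition 4.2.** *There are $K_1$ and $C_\Lambda$, depending only on $\Lambda$, such that for $K\ge K_1$ every compactly supported $U=(a,b,V)\in H^1(B)$ satisfies*

$$\|HU\|^2\le C_\Lambda K^{-1}\|\mathcal R(U)\|^2+C_\Lambda\tau\|1_EU\|^2. \tag{4.6}$$

*Proof.* By density we may assume that $U$ is smooth. Put
$$f_1=L_ma-b_x,\qquad f_2=L_mb-da_x,\qquad v_\pm=b\pm\sigma a .$$
Direct computation gives

$$L_\pm v_\pm=f_2\pm\sigma f_1+(d-\sigma^2)a_x\pm(L_\pm\sigma)a, \tag{4.7}$$

$$L_\mp a=f_1+\partial_xv_\pm\mp\sigma_xa. \tag{4.8}$$

Define
$$Y=\|Ha\|^2+\tau^{-2}\|H\nabla a\|^2,\qquad Z=K^{-1}\big(\|\mathcal R(U)\|^2+Y\big)+\tau\|1_EU\|^2 .$$
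We use $H\le\tau/K$ repeatedly.

By (4.7) and (3.5), $\|L_\pm v_\pm\|^2\le C(\|\mathcal R(U)\|^2+Y)\le CKZ$. Then (4.3), followed by (4.4) with $s=\frac12$, gives

$$\tau\|H^{1/2}v_\pm\|^2+\tau^{-1}\|H^{1/2}\nabla v_\pm\|^2\le CZ. \tag{4.9}$$

From (4.8) and (4.9),

$$\tau^{-1}\|H^{1/2}L_\pm a\|^2\le CZ. \tag{4.10}$$

By (3.4), $|L_\pm(H^{1/2}a)|\le H^{1/2}|L_\pm a|+C\tau^{1/2}H|a|$. Apply (4.3) to $H^{1/2}a$ and divide by $\tau$:
$$K\|Ha\|^2\le CZ+C\|Ha\|^2+C\|1_EH^{1/2}a\|^2\le CZ+C\|Ha\|^2 .$$
For large $K$ this gives $\|Ha\|^2\le CZ$. Next, (4.4) with $s=1$ and (4.10) give $\tau^{-2}\|H\nabla a\|^2\le CZ$. Hence $Y\le CZ$.

Since $b=(v_++v_-)/2$, (4.9) gives $\|Hb\|^2\le CZ$. Applying (4.3) to each component of $V$ gives $\|HV\|^2\le CZ$. Altogether,
$$\|HU\|^2+Y\le CZ .$$
For large $K$, the term $CK^{-1}Y$ on the right is absorbed. ∎

## 5. Propagation of smallness

We return to the coefficients $m,d$ on $\Omega$ and the constant $C_0$ of Section 2. Squares have sides parallel to the axes, and $3Q$ is the concentric triple of $Q$.

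**Lemma 5.1.** *There are $s_0,\eta,\theta\in(0,1)$ and $C_*\ge1$, depending only on $\gamma,M$, with the following property. Let $Q$ be a square with centre $z_0$ and side $s\le s_0$, with $B_{6s}(z_0)\subset\Omega$. Suppose that on this disc $U\in H^1$ satisfies*
$$\mathcal R(U)\le C_0|U|,\qquad|U|\le1,\qquad[U]_{C^{1/2}}\le1 .$$
*If $\mu>0$ and $|U|\le\mu$ on a measurable set $E\subset Q$ with $|E|\ge(1-\eta)|Q|$, then $|U|\le C_*\mu^\theta$ on $3Q$.*

*Proof.* We may assume $\mu<1$. Fix $K\ge\max\{1,K_1,4C_\Lambda\}$. We will choose $\delta\le1/K$ and $\eta$, and then $s_0$.

Rescale the independent variable so that $Q=[-\frac12,\frac12]^2$ and the disc is $B$. The bounds on $|U|$ and $[U]_{C^{1/2}}$ persist. If $s_0$ is small in terms of $\delta$, then (4.1) holds and $\mathcal R(U)\le\delta|U|$.

Choose $j\ge1$ with $j\ge k(j+2)$. Then
$$\mathcal M|z|^{-j}=j\big(j-k(j+2)\big)|z|^{-j-2}\ge0\qquad(z\neq0).$$
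Let $\phi_0$ be a smooth, radially decreasing function equal to a positive multiple of $|z|^{-j}$ for $|z|\ge\frac12$. After multiplying by a small constant, we have $|\nabla\phi_0|\le\frac12$ and $\mathcal M\phi_0\ge-1_Q$. Let $4\omega>0$ be the difference of its values at radii $3$ and $4$, and let $c_\phi$ be the mean of these two values.

For each $\tau\ge1$, Lemma 3.3 provides $\psi$ with
$$\mathcal M\psi=KH+1_{Q\setminus E},\qquad\|\psi\|_{W^{1,\infty}}\le C\big(K\delta+\|1_{Q\setminus E}\|_X\big).$$
Choose $\delta$ and $\eta$ so small that the last bound is at most $\min\{\frac12,\omega\}$. *This choice is independent of $\tau$.* Then $\phi=\phi_0+\psi-c_\phi$ satisfies (4.2), and
$$\phi\ge\omega\ \text{ on }B_3,\qquad\phi\le-\omega\ \text{ on }B\setminus B_4,\qquad\phi\le4\ \text{ on }B .$$

Take $\chi_0\in C_c^\infty(B_5)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_4$. We have
$$\mathcal R(\chi_0U)\le H|\chi_0U|+C1_{B\setminus B_4}.$$
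Apply (4.6) to $\chi_0U$. The term $H|\chi_0U|$ is absorbed by the choice of $K$, and we obtain
$$\delta^2e^{2\omega\tau}\int_{B_3}|U|^2\le Ce^{-2\omega\tau}+C\tau e^{8\tau}\mu^2 .$$
Hence
$$\|U\|_{L^2(B_3)}\le C(e^{-2\omega\tau}+e^{5\tau}\mu)$$
for $\tau\ge1$. The same bound holds for $0\le\tau\le1$, since $|U|\le1$. Choosing $e^{-(5+2\omega)\tau}=\mu$ gives $\|U\|_{L^2(B_3)}\le C\mu^{2\omega/(5+2\omega)}$.

Finally, let $z\in3Q$ and $h=|U(z)|\le1$. Then $|U|\ge h/2$ on $B_{h^2/4}(z)\subset B_3$, so $h^3\le C\|U\|_{L^2(B_3)}$. ∎

### Proof of Theorem 2

Let $Q(z)$ be the square with centre $z$ and side $\kappa\operatorname{dist}(z,\partial\Omega)$. Here $\kappa\le1/12$ is fixed so small that all these sides are at most $s_0$. We use two standard properties of Lipschitz domains, valid for $0<r\le\frac12$.

* $|\Omega\setminus\Omega_r|\le Cr$.
* (Harnack chains.) Any two points of $\Omega_r$ are joined by a sequence $z_0,\dots,z_l$ in $\Omega_{c_0r}$ with $l\le C\log(1/r)$ and $Q(z_{i+1})\subset3Q(z_i)$. Here $c_0\in(0,1)$ is fixed.

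Choose $r=c_1t\le t$ with $|\Omega\setminus\Omega_r|\le t/4$, and put $\rho=c_0r/2$. By (2.1) and Sobolev embedding, the following quantities are at most $Ct^{-3}$: the suprema of $|\nabla^2w|$ and $|\nabla^3w|$ on $\Omega_\rho$, their $C^{1/2}$ seminorms on discs in $\Omega_\rho$, and $\|\nabla^4w\|_{L^2(\Omega_\rho)}$.

Let $\mu\in(0,1]$ be any number with $\|\nabla^2w\|_{L^2(E)}\le\mu$.

*Step 1: the third derivatives are small on part of $E$.* Put $h=2\mu t^{-1/2}$. By Chebyshev's inequality,
$$E'=\{z\in E\cap\Omega_r:|\nabla^2w|\le h\}$$
has measure at least $t/2$. Let $f$ be an entry of $\nabla^2w$, and let $f_h=\max\{-h,\min\{f,h\}\}$. Take a cutoff $0\le\chi_1\le1$ supported in $\Omega_{r/2}$, equal to $1$ on $\Omega_r$, with $|\nabla\chi_1|\le C/r$. Then
$$\int_{E'}|\nabla f|^2\le\int\chi_1\nabla f\cdot\nabla f_h=-\int f_h\operatorname{div}(\chi_1\nabla f)\le Cht^{-4}.$$
By Chebyshev's inequality again, there is $E''\subset E'$ with $|E''|\ge t/4$ on which
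$$|\nabla^2w|+|\nabla^3w|\le Ct^{-3}\mu^{1/2}.$$

Divide the function $U$ of Lemma 2.1 by a sufficiently large constant times $t^{-3}$. Then $|U|\le\mu_0:=\mu^{1/2}$ on $E''$. Moreover, the three displayed hypotheses of Lemma 5.1 hold for every $Q(z)$ with $z\in\Omega_{c_0r}$, and for all its dyadic subsquares. Define $\mu_{j+1}=C_*\mu_j^\theta$, so that $\mu_j\le C\mu_0^{\theta^j}$.

*Step 2: from a measurable set to a square.* The set $\Omega_r$ is covered by at most $Ct^{-2}$ squares $Q(z)$ with $z\in\Omega_r$. One of them, $Q_0=Q(z_0)$, satisfies $|E''\cap Q_0|\ge ct^3$. Put
$$E_j=\{z\in Q_0:|U|\le\mu_j\}.$$

Suppose that $|E_j|\le(1-\eta)|Q_0|$. Consider the maximal dyadic subsquares $Q$ of $Q_0$ with $|E_j\cap Q|>(1-\eta)|Q|$. They are proper subsquares, and they cover $E_j$ up to a null set. The parent of each such $Q$ lies in $3Q$, hence in $E_{j+1}$ by Lemma 5.1. By maximality, $E_j$ has density at most $1-\eta$ in each parent. Summing over the maximal parents gives
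$$|E_j|\le(1-\eta)|E_{j+1}| .$$
Since $|E_0|\ge ct^3$ and $|Q_0|\le1$, there is $j\le C\log(1/t)$ with $|E_j|>(1-\eta)|Q_0|$. Lemma 5.1 then gives $|U|\le\mu_{j+1}$ on $3Q_0$.

*Step 3: from the square to $\Omega_t$.* Join $z_0$ to a given $z\in\Omega_t$ by a Harnack chain, and apply Lemma 5.1 along it. We obtain $|U(z)|\le\mu_i$ for some $i\le C\log(1/t)$. Therefore
$$|\nabla^2w(z)|\le Ct^{-3}\mu^{\theta^i/2}\le t^{-N}\mu^{t^N}$$
for a sufficiently large $N$, because $t\le\frac12$. Let $\mu$ decrease to $\|\nabla^2w\|_{L^2(E)}$. ∎

## 6. Proof of Theorem 1

We first recall the energy comparison of [6, Lemma 5.1], with a proof that needs no regularity of the tensors. Put $A=\nabla^2w_0$. The variational principle reads
$$W=\max_{v\in H^2(\Omega)}\int_\Omega\big(2\mathbb PA\cdot\nabla^2v-\mathbb P_D\nabla^2v\cdot\nabla^2v\big).$$
Taking $v=w_0$ bounds $W$ from below. Maximising the integrand pointwise bounds it from above. This gives
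$$\int_D(\mathbb P-\mathbb P\widetilde{\mathbb P}^{-1}\mathbb P)A\cdot A\le W_0-W\le\int_D(\widetilde{\mathbb P}-\mathbb P)A\cdot A .$$
In either case of (1.2), it follows that

$$c\int_D|\nabla^2w_0|^2\le|W-W_0|\le C\int_D|\nabla^2w_0|^2. \tag{6.1}$$

Multiplying the load by a nonzero constant changes neither $\varepsilon$ nor (1.3). So assume $\|\nabla^2w_0\|_{L^2(\Omega)}=1$. Then $\gamma\le W_0\le C$.

**(a)** We use the zero mean of $\mathbf g$, the trace embedding $W^{1,4/3}(\Omega)\to L^2(\partial\Omega)$, and Poincaré's inequality. Together with Hölder's inequality on $\Omega\setminus\Omega_t$, they give
$$\gamma\le W_0=\int_{\partial\Omega}\mathbf g\cdot\nabla w_0\le CF\|\nabla^2w_0\|_{L^{4/3}(\Omega)}\le CF\Big(t^{1/4}+\sup_{\Omega_t}|\nabla^2w_0|\Big).$$
Take $t=c(|D|/F)^4$. Since $|D|\le|\Omega|$ and $F\ge1$, a small enough $c$ ensures that $t\le\min\{\frac12,|D|\}$ and
$$\sup_{\Omega_t}|\nabla^2w_0|\ge\frac{\gamma}{2CF}\ge t .$$
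Theorem 2 with $E=D$ now gives
$$\|\nabla^2w_0\|_{L^2(D)}\ge t^{(N+1)t^{-N}}\ge\exp\big(-(N+1)t^{-N-1}\big).$$
By (6.1), $\varepsilon\ge\exp(-Ct^{-N-1})$. This is (a), with $\alpha=1/(4N+4)$.

**(b)** The set $D_{h_1}$ is nonempty, so $|D|\ge\pi h_1^2$. By (a), $\varepsilon\ge\varepsilon_0$ for some $\varepsilon_0>0$ depending only on the stated data. Hence $|D|\le|\Omega|\,\varepsilon/\varepsilon_0$.

**(c)** By (2.1), $\sup_D|\nabla^2w_0|\le C$, with $C$ depending also on $d_0$. Apply (6.1). ∎

## 7. The examples

Auxiliary notation in this section is independent of Sections 2–6.

### A correction procedure

For a real function $q>-2$, define the strongly convex tensor $\mathbb P^q$ by
$$\mathbb P^qA\cdot A=|A|^2+qA_{12}^2 .$$
The tensor $\mathbb P^0$ is isotropic. The quartic of $\mathbb P^q$ is $\zeta^4+(2+q)\zeta^2+1$, so $d=-q/4$.

Given smooth real functions $q$ and $G$, set
$$w=G_{xy},\qquad R=\Delta^2G+qG_{xxyy}.$$
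Then
$$\operatorname{div}\operatorname{div}(\mathbb P^q\nabla^2w)=\Delta^2w+(qw_{xy})_{xy}=R_{xy}.$$
Suppose that $N=\nabla^2w$ does not vanish on $\operatorname{supp}R$. Put $Y=-\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and define

$$\mathbb TA=R\left(\frac{(N\cdot A)Y+(Y\cdot A)N}{|N|^2}-\frac{(Y\cdot N)(N\cdot A)N}{|N|^4}\right), \tag{7.1}$$

with $\mathbb T=0$ outside $\operatorname{supp}R$. This is a smooth self-adjoint tensor. It equals $R$ times a smooth function of $N$ that is homogeneous of degree $-1$. Since $\mathbb TN=RY$,

$$\operatorname{div}\operatorname{div}\big((\mathbb P^q+\mathbb T)\nabla^2w\big)=0. \tag{7.2}$$

We also need to produce a load from a solution. Suppose that $\Sigma=\mathbb P\nabla^2w$ is smooth on a closed disc $\overline\Omega$ and $\operatorname{div}\operatorname{div}\Sigma=0$. Write $\operatorname{div}\Sigma=(-\psi_y,\psi_x)$. The matrix
$$\Sigma'=\Sigma+\psi\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
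has divergence-free rows. With $\mathbf n$ the outer normal, $\mathbf g=\Sigma'\mathbf n$ is smooth, has zero mean, and satisfies $\int_\Omega\Sigma\cdot\nabla^2v=\int_{\partial\Omega}\mathbf g\cdot\nabla v$. So $w_0=w$ for this load.

### Proof of Theorem 3

Choose $a\in(0,1)$ and $\beta>0$ such that

$$\operatorname{Re}(x+iay)^{-\beta}>0\qquad(x>0,\ |y|\le3x), \tag{7.3}$$

$$\operatorname{Re}(x+iay)^{-\beta}>\operatorname{Re}(y+iax)^{-\beta}\qquad(0<2x\le y\le3x). \tag{7.4}$$

By homogeneity, these are conditions on compact arcs of the unit circle. For any given $\beta$ they hold when $a$ is small, since they hold at $a=0$. For any given $a\in(0,1)$ they hold when $\beta$ is small. This is because $\operatorname{Re}\zeta^{-\beta}=1-\beta\log|\zeta|+O(\beta^2)$, and $|x+iay|<|y+iax|$ for $0<x<y$.

Let $q=(a-a^{-1})^2$. The operator $\Delta^2+q\partial_x^2\partial_y^2$ annihilates holomorphic functions of $x+iay$. It is also invariant under the symmetries of the square.

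Put $h(\zeta)=\exp(-\zeta^{-\beta})$ for $\operatorname{Re}\zeta>0$. Take an even $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Set
$$G_0=\chi(y/x)\operatorname{Re}h(x+iay)\quad(x>0),\qquad G_0=0\quad(x\le0).$$
Let $G$ be the sum of the four rotations of $G_0$ through multiples of $\pi/2$. By (7.3), $G$ is smooth, and near $0$

$$|\nabla^jG|\le C_j\exp(-c|z|^{-\beta})\qquad(j\ge0). \tag{7.5}$$

Away from $0$, the residual $R$ is supported in the sector $0<2x\le y\le3x$ and its seven symmetric images. In this sector,
$$G=\operatorname{Re}h(y+iax)+G_0 .$$
Put $\Theta=|h(y+iax)|$. The first term contributes $-a\operatorname{Im}h''''$ to $w_{yy}$ and $-a^2\operatorname{Re}h''''$ to $w_{xy}$. It contributes nothing to $R$. Also $|h''''(\zeta)|\sim\beta^4|\zeta|^{-4\beta-4}|h(\zeta)|$ as $\zeta\to0$. By (7.4), every derivative of $G_0$ is $O(\Theta e^{-c|z|^{-\beta}})$ in the sector. For small $|z|$ we therefore have there
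$$|N|\ge\Theta,\qquad|\nabla^jN|\le C_j|z|^{-(j+4)(\beta+1)}\Theta,\qquad|\nabla^jR|\le C_j\Theta e^{-c|z|^{-\beta}} .$$
So (7.1) is defined in a punctured neighbourhood of $0$, and it extends smoothly to $0$ with all derivatives vanishing there.

Take $\chi_0\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $\overline B_1$. Set
$$\Omega=B_\rho,\qquad\mathbb P=\mathbb P^q+\chi_0(z/\rho)\,\mathbb T .$$
As $\rho\to0$, $\mathbb P\to\mathbb P^q$ in every $C^j$ norm. For small $\rho$, the tensor $\mathbb P$ is thus strongly convex and $\inf|d|>0$. By (7.2), $w$ is a solution in $\Omega$. It is not affine, so its load has $W_0>0$.

For $D=B_r$, (6.1) and (7.5) give $0<\varepsilon\le C\exp(-cr^{-\beta})$. The last assertion follows by taking $a$ close to $1$, then $\beta$ small, and then $\rho$ small. ∎

### Proof of Theorem 4

For $n\ge2$ put
$$\ell_n=\frac1{n\log^2n},\qquad k_n=\exp(\log^2n),\qquad\sigma_n=\frac{\log n}n .$$
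Then $\sum\ell_n<\infty$ and $k_{n+1}/k_n-1\sim2\sigma_n$. Also $k_n$ grows faster than every power of $n$.

Place consecutive closed intervals $I_2,J_3,I_3,J_4,\dots$ on the negative $y$-axis, accumulating at $0$, with $|I_n|=4\ell_n$ and $|J_n|=\ell_n$. Let $y_n$ be the midpoint of $I_n$. We will restrict to a small disc about the origin, so only large $n$ matter.

*The modes.* On $I_{n-1}\cup J_n\cup I_n$ define $u_n$ as follows. It equals $k_{n-1}/k_n$ on $I_{n-1}$ and $k_{n+1}/k_n$ on $I_n$. On $J_n$ it interpolates between these values by a rescaled copy of a fixed smooth monotone step function. Thus
$$|\partial_y^j(u_n-1)|\le C_j\sigma_n\ell_n^{-j}\qquad(j\ge0).$$
On the same interval define $g_n>0$ by $g_n'=-k_nu_ng_n$, normalised successively by $g_{n+1}(y_n)=g_n(y_n)$. Put

$$q=\frac{(\partial_y^2-k_n^2)^2g_n}{k_n^2\,g_n''}\qquad\text{on }I_{n-1}\cup J_n\cup I_n. \tag{7.6}$$

Where $u_n$ is constant, this equals $(u_n-u_n^{-1})^2$. Since $u_{n+1}=1/u_n$ on $I_n$, the definitions agree on overlaps. By construction, $\Delta^2+q\partial_x^2\partial_y^2$ annihilates $\cos(k_nx)g_n(y)$.

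*Regularity of $q$.* By induction,
$$g_n^{(j)}=(-k_n)^j(u_n^j+r_{n,j})\,g_n .$$
Here $r_{n,j}$ is a polynomial in $u_n$ and the quantities $k_n^{-i}u_n^{(i)}$ with $i\ge1$, and each monomial contains at least one of the latter. So $r_{n,j}$ and each of its derivatives decay faster than every power of $1/n$. In particular, the denominator in (7.6) is positive for large $n$, and $q-(u_n-u_n^{-1})^2$ has the same rapid decay. Therefore
$$|q^{(j)}|\le C_j\sigma_n^2\ell_n^{-j}.$$

For $y<0$, the derivative $q'$ vanishes outside the intervals $J_n$. For $0<s<1$, its $C^{0,s}$ norm on $J_n$ is at most
$$C\sigma_n^2\ell_n^{-1-s}=Cn^{s-1}(\log n)^{4+2s}\longrightarrow0 .$$
Hence $q$, extended by zero to $y\ge0$, is $C^{1,s}$ near $0$ for every $s<1$.

*Gluing.* Choose cutoffs $\chi_n$ supported in $(y_{n-1}-2\ell_{n-1},\,y_n+2\ell_n)$ and equal to $1$ on $[y_{n-1}-\ell_{n-1},\,y_n+\ell_n]$, with $|\chi_n^{(j)}|\le C_j\ell_n^{-j}$. Define
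$$G=\sum_n\chi_n(y)\,g_n(y)\cos(k_nx)\quad(y<0),\qquad G=0\quad(y\ge0).$$
On $I_n$ we have

$$g_n/g_{n+1}=\exp\big(-(k_{n+1}-k_n)(y-y_n)\big). \tag{7.7}$$

The maximum of $g_{n+1}$ is attained at the left endpoint of $I_n$, where $g_{n+1}\le g_n$. Across $J_n$, the function $g_n$ decreases by a factor of at least $e^{k_{n-1}\ell_n}$. Thus
$$\max g_{n+1}\le e^{-k_{n-1}\ell_n}\max g_n .$$
So $\max g_n$ decays faster than every power of $1/k_n$, and $G$ is smooth across $y=0$.

For $y<0$, the residual $R$ is supported in the strips $\ell_n\le|y-y_n|\le2\ell_n$. In such a strip let $\Theta=\max\{g_n,g_{n+1}\}$. By (7.7), the larger mode has cutoff equal to $1$. The smaller mode has amplitude at most
$$e^{-(k_{n+1}-k_n)\ell_n}\,\Theta\le e^{-\sqrt{k_n}}\,\Theta .$$
If the larger mode has index $i$, it contributes $-k_i^4u_i\Theta\sin(k_ix)$ to $w_{xx}$ and $-k_i^4u_i^2\Theta\cos(k_ix)$ to $w_{xy}$. It contributes nothing to $R$. For large $n$ it follows that, in the strip,
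$$|N|\ge\Theta,\qquad|\nabla^jN|\le C_jk_n^{j+4}\Theta,\qquad|\nabla^jR|\le C_jk_n^{j+4}e^{-\sqrt{k_n}}\Theta .$$
Hence the tensor $\mathbb T$ of (7.1) and all its derivatives tend to zero as $y\to0^-$. Extend it by zero to $y\ge0$.

On a small disc $\Omega$ about $0$, the tensor $\mathbb P=\mathbb P^q+\mathbb T$ is strongly convex and belongs to $C^{1,s}(\overline\Omega)$ for every $s<1$. Each derivative of $q$ grows at most polynomially in $n$, so $\mathbb P\nabla^2w$ is smooth across $y=0$. Thus (7.2) holds throughout $\Omega$.

The solution $w$ vanishes for $y\ge0$ and is not affine, so its load has $W_0>0$. By (6.1), $W=W_0$ whenever $D\subset\{y>0\}$. ∎
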